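\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,booktabs,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\loss}{loss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nondefective projections of Chow--Veronese varieties]{All large projections of Chow--Veronese varieties are nondefective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torrance and Vannieuwenhoven proved by computer that the secant varieties of the Chow variety have the expected dimension for cubics and for quaternary forms. We show that nondefectivity survives arbitrary linear projections. For forms of degree $d$ in $n+1$ variables, every linear surjection onto a space of dimension greater than $C_n\binom{n+d-1}{n-1}$ maps every secant variety of every Chow--Veronese variety with at least two factors to a variety of the expected dimension. For $n\ge3$ this threshold is optimal up to the constant $C_n$. We also prove the Torrance--Vannieuwenhoven conjecture on Chow--Veronese varieties in full for ternary and quaternary forms. The main tool is an equivalence, valid on monomial linear systems, between one tangent space and several independent critical points. The proofs use no computer and also work in characteristic $p>d$.
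\end{abstract}

\maketitle

\section{Introduction}

Waring's problem for forms asks how many $d$th powers of linear forms are needed to express a generic form of degree $d$. It was solved by Alexander and Hirschowitz \cite{AH}. The same question can be posed for any monomial. Fix a partition $\mathbf d=(d_1,\dots,d_k)$ of $d$ and a vector space $V=\langle x_0,\dots,x_n\rangle$. A \emph{Chow--Waring decomposition} of $F\in S^dV$ is an expression
\[
F=\sum_{i=1}^s\ell_{i,1}^{d_1}\cdots\ell_{i,k}^{d_k},\qquad \ell_{i,j}\in V.
\]
The summands range over the \emph{Chow--Veronese variety} $\CV_{\mathbf d}(\PP^n)$, which is the Veronese variety for $k=1$ and the Chow variety for $k=d$. The closure $\widehat\sigma_s\subset S^dV$ of the set of these sums is the affine cone over the $s$th secant variety. Put
\[
m=kn+1,\qquad N_n(e)=\binom{n+e}{n}.
\]
Counting parameters gives $\dim\widehat\sigma_s\le\min\{sm,N_n(d)\}$, and the secant variety is \emph{nondefective} when equality holds.

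\begin{table}[ht]
\centering
\caption{The known defective cases}\label{tab}
\begin{tabular}{cl}
\toprule
$\mathbf d$ & $(n,s)$\\
\midrule
$(2)$ & $2\le s\le n$\\
$(1,1)$ & $2\le s\le n/2$\\
$(3)$ & $(4,7)$\\
$(2,1)$ & $(2,2),\ (3,3),\ (4,4)$\\
$(4)$ & $(2,5),\ (3,9),\ (4,14)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{conjecture}[{\cite[Conjecture 1.1]{TV}}]\label{conj}
In characteristic $0$, Table \ref{tab} lists all defective secant varieties of Chow--Veronese varieties.
\end{conjecture}

The conjecture holds for $\mathbf d=(d)$ by \cite{AH}, and for $\mathbf d=(d-1,1)$ by Abo and Vannieuwenhoven \cite{AV}, who built on \cite{BCGI}. Catalisano, Chiantini, Geramita and Oneto \cite{CCGO} treated binary forms and small $s$. For the Chow variety, early results are due to Arrondo and Bernardi \cite{AB}. Ternary forms were settled by Shin \cite{Shin} and Abo \cite{Abo}, and the range $s\le35$ by Torrance \cite{Tor}. The work closest to ours is that of Torrance and Vannieuwenhoven \cite{TV}. With the help of large rank computations, they proved that the Chow variety is never defective if $d=3$ or $n=3$.

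More recently, Taveira Blomenhofer and Casarotti \cite{BC} proved a general theorem on invariant varieties. It gives nondefectivity for all $\mathbf d$ and $n$ whenever $s$ differs from $N_n(d)/m$ by at least $m$. Their argument needs an irreducible group action on the ambient space, which a linear projection usually destroys.

\subsection{Main contribution}
Throughout, $\kk$ is an algebraically closed field of characteristic $0$ or $p>d$. Our first result says that the expected dimension is still attained after almost all coordinates of $S^dV$ have been discarded, in any way whatsoever.

\begin{theorem}\label{thm:proj}
For every $n\ge1$ there is a constant $C_n$ with the following property. Let $\mathbf d$ have $k\ge2$ parts, and let $\pi:S^dV\to W$ be any linear surjection with $\dim W>C_nN_{n-1}(d)$. Then
\[
\dim\overline{\pi(\widehat\sigma_s)}=\min\{s(kn+1),\dim W\}\qquad\text{for all }s.
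\]
If $\pi(F)$ depends only on the terms of $F$ of degree at most $e$ in $x_1,\dots,x_n$, where $e\le d$, then it is enough that $\dim W>C_nN_{n-1}(e)$.
\end{theorem}

For $n\ge3$ the theorem fails when $\dim W=N_{n-1}(d)$. Indeed, setting $x_n=0$ maps $\widehat\sigma_1$ to a cone of dimension $k(n-1)+1$, which is less than both $m$ and $\dim W$. So only the constant can be improved.

The theorem applies to $\pi=\mathrm{id}$ as soon as $d\ge nC_n$. Its last sentence covers the truncation of $F(1,x_1,\dots,x_n)$ at every order $e\ge nC_n$, however large $k$ is. There the dimension of the variety can be comparable to that of the ambient space. We also obtain the algebraic matroid of $\widehat\sigma_s$, in the sense of \cite{MST}, for most $s$.

\begin{corollary}
Suppose $k\ge2$ and $C_nN_{n-1}(d)<sm\le N_n(d)$. Then any $sm$ linearly independent linear functionals on $S^dV$ are algebraically independent on $\widehat\sigma_s$. In particular, the algebraic matroid of $\widehat\sigma_s$ is uniform in every system of linear coordinates.
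\end{corollary}

For quaternary Chow varieties, this range starts at a constant multiple of $d$ and ends at the generic rank, which is about $d^2/18$.

Our second result has no largeness hypothesis. It extends the quaternary theorem of \cite{TV} to all partitions and to positive characteristic.

\begin{theorem}\label{thm:quat}
If $n\le3$ and $k\ge3$, then every secant variety of $\CV_{\mathbf d}(\PP^n)$ is nondefective.
\end{theorem}

\begin{corollary}\label{cor:conj}
Conjecture \ref{conj} is true for all $\mathbf d$ and $s$ when $n\le3$.
\end{corollary}

We do not prove the whole conjecture. For each $n\ge4$, finitely many degrees remain beyond the reach of Theorem \ref{thm:proj}. In particular, we do not reprove the theorem of \cite{TV} on cubics.

\subsection{Outline}
Section \ref{sec:systems} restates the problem in terms of linear systems of polynomials. Section \ref{sec:critical} compares tangent spaces with critical points and sets up the degenerations, and Section \ref{sec:ternary} treats ternary forms. These sections use several known ideas: restriction to a hyperplane and collisions of points, from Hirschowitz's Horace method \cite{Hir}; the reduction of monomial diagrams, as in Dumnicki and Jarnicki \cite{DJ}; and Borel-fixed limits \cite[\S15.9]{Eis}. Section \ref{sec:thick} shows that a failure of independence can be doubled repeatedly, and so must be small. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

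\section{Secant varieties and linear systems}\label{sec:systems}

Let $P_{n,e}$ be the space of polynomials of degree at most $e$ in $z_1,\dots,z_n$. We identify $P_{n,d}$ with the dual of $S^dV$ by requiring
\[
\langle g,(x_0+a_1x_1+\dots+a_nx_n)^d\rangle=g(a_1,\dots,a_n).
\]
The two monomial bases are then dual up to nonzero scalars. A \emph{linear system} is a subspace $\cL\subset P_{n,d}$. For $f=\ell_1^{d_1}\cdots\ell_k^{d_k}$ put
\[
T_f=\sum_{j=1}^k\frac{f}{\ell_j}V .
\]
This space has dimension at most $m$. For generic $f_1,\dots,f_s$ we write
\[
\cL^{(s)}=\cL\cap T_{f_1}^\perp\cap\dots\cap T_{f_s}^\perp,\qquad h_s(\cL)=\dim\cL^{(s)}.
\]
We always have $h_s(\cL)\ge\dim\cL-sm$. Equality for one value of $s$ implies equality for all smaller values.

\begin{lemma}[Terracini]\label{lem:terracini}
Let $\pi:S^dV\to W$ be a linear surjection and $\cL=W^*\subset P_{n,d}$. If $h_s(\cL)\le\max\{0,\dim\cL-sm\}$, then $\dim\overline{\pi(\widehat\sigma_s)}=\min\{sm,\dim W\}$.
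\end{lemma}

\begin{proof}
At a generic point, the differential of the map $(\ell_{i,j})\mapsto\pi(f_1+\dots+f_s)$ has image $\pi(\sum_iT_{f_i})$. Its rank $\dim\cL-h_s(\cL)$ is a lower bound for the dimension of the image of the map.
\end{proof}

The affine group acts on $P_{n,d}$ and preserves the family of spaces $T_f^\perp$. A \emph{limit} of $\cL$ is a point of the closure of its orbit in the Grassmannian. By semicontinuity, $h_s$ cannot decrease when $\cL$ is replaced by a limit. Nor can it decrease when some of the $T_{f_i}$ are replaced by degenerations of generic tangent spaces.

Scaling variables shows that the terms of lowest or highest degree of the members of $\cL$, in one variable or in all, span a limit. Under $z\mapsto z+t$ with $t\to\infty$, a $\lambda$-dimensional space of polynomials in one variable tends to $\langle1,z,\dots,z^{\lambda-1}\rangle$. Similarly, every subspace of $z_nP_{n,e}$ has a limit in $P_{n,e}$.

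\begin{definition}
A set $D$ of monomials is a \emph{down-set} if it is closed under taking divisors. It is \emph{stable} if it is also closed under replacing a factor $z_j$ by $z_i$ with $i<j$. We write $P_D$ for the span of $D$, $D_0$ for the set of its monomials not divisible by $z_n$, and $D_1=D\setminus D_0$.
\end{definition}

The systems $P_D$ with $D$ stable are the fixed points of the group of triangular affine transformations; see \cite[\S15.9]{Eis}. By Borel's fixed point theorem, every linear system has such a \emph{stable limit}. If $\cL\subset P_D$ with $D$ stable, then the limit can be taken inside $P_D$, and we always do so.

\section{Critical points}\label{sec:critical}

\subsection{The dictionary}
Let $c_s(\cL)$ be the dimension of the space of $g\in\cL$ whose gradient vanishes at $s$ generic points of $\kk^n$.

\begin{lemma}\label{lem:dict}
\begin{enumerate}[(a)]
\item If $D$ is a nonempty down-set, then $h_1(P_D)=c_k(P_D)-1$.
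\item For every subspace $\mathcal K\subset(S^{d-1}V)^*$, the space $A_f=\langle f/\ell_1,\dots,f/\ell_k\rangle$ imposes $\min\{k,\dim\mathcal K\}$ conditions on $\mathcal K$ when $f$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $x_0=1$ and $\ell_j=1+w_j$, with $w_j$ linear in $x_1,\dots,x_n$. Then
\begin{equation}\label{eq:U}
T_f=f\cdot U,\qquad U=\langle 1,\ x_i/(1+w_j):1\le i\le n,\ 1\le j\le k\rangle .
\end{equation}
Since $D$ is a down-set, the dual of $P_D$ is the quotient of $\kk[x_1,\dots,x_n]$ by a monomial ideal. In this ring $f$ is a unit, so $T_f$ and $U$ have images of equal dimension.

Multiply the part of degree $a\ge1$ of the ring by $(-1)^{a-1}/(a-1)!$. This sends $x_i/(1+w)$ to $x_i\exp(w)$. Under the pairing $\langle z^\gamma,x^\gamma\rangle=\gamma!$, the latter is the functional $g\mapsto\partial_ig(w)$. The element $1$ is evaluation at the origin, which removes the constants. This proves (a).

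For (b), we may replace $\mathcal K$ by a stable limit. We again divide by the unit $f$ and rescale the graded pieces. Now $1/(1+w)$ becomes $\exp(w)$, which is evaluation at $w$. Generic points impose the maximal number of conditions.
\end{proof}

\begin{lemma}\label{lem:est}
Let $D$ be stable and $\cL\subset P_D$. Then
\begin{enumerate}[(a)]
\item $c_1(\cL)\le\max\{1,\dim\cL-1\}$ and $h_1(\cL)\le\max\{0,\dim\cL-k-1\}$;
\item $c_1(\cL)\le\max\{|D_0|,\dim\cL-n\}$ and $h_1(\cL)\le\max\{0,|D_0|-1,\dim\cL-m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonconstant polynomial has nonzero gradient, which gives the first bound on $c_1$. If $\dim\cL>|D_0|$, then a stable limit of $\cL$ contains a monomial divisible by $z_n$, and hence contains $z_1,\dots,z_n$. This gives the second. For the bounds on $h_1$, pass to a stable limit of $\cL$, apply the bounds on $c_1$ a total of $k$ times, and use Lemma \ref{lem:dict}(a).
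\end{proof}

\subsection{Collisions}
A set $R$ of monomials defines the conditions that the coefficients of those monomials vanish. A \emph{copy} of $R$ is the image of these conditions under an affine transformation. In $j$ variables, let
\[
Z(\alpha,\beta)=\{z_1^i:0\le i<\beta\}\cup\{z_lz_1^i:2\le l\le j,\ 0\le i<\alpha\}.
\]
Now let $n\ge2$ and $1\le\alpha\le k-1$. Let either $\beta=\alpha+1$, or $\beta=\alpha+2$ and $\alpha\ge2$. Define $M(\alpha,\beta)=\bigcup_iz_n^iR_i$, where the \emph{layers} $R_i$ are the following sets in $n-1$ variables:
\begin{gather*}
R_0=Z(\alpha,\beta),\qquad R_1=Z(1,2\alpha+2-\beta),\\
R_2=\dots=R_{k-\alpha}=Z(1,2),\qquad R_{k-\alpha+1}=\{1\}.
\end{gather*}
It consists of $m$ monomials of degree at most $k$.

\begin{lemma}\label{lem:collide}
The space $T_f$ degenerates to $Z(k,k+1)$ in $n$ variables and to each $M(\alpha,\beta)$. The conditions imposed by $k$ critical points degenerate to the same sets with the monomial $1$ omitted.
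\end{lemma}

\begin{proof}
We let all $w_j$ tend to $0$, so that $f$ tends to $1$. The rescaling in the proof of Lemma \ref{lem:dict} preserves monomial subspaces. So we may work either with $U$, or with $k$ critical points and evaluation at the origin.

Suppose that $R$ has been obtained from some of the points. Let one more point approach the origin along the $z_a$-axis. There $\partial_ag$ involves exactly the coefficients of $z_a,z_a^2,\dots$, and $\partial_lg$ for $l\neq a$ involves exactly those of $z_l,z_lz_a,\dots$. In the limit, $R$ therefore gains the first missing monomial of each of these $n$ sequences. Call this a step along $z_a$.

Start from $R=\{1\}$. Then $k$ steps along $z_1$ give $Z(k,k+1)$. Taking $k-\alpha+1$ steps along $z_n$ and then $\alpha-1$ steps along $z_1$ gives $M(\alpha,\alpha+1)$.

For $M(\alpha,\alpha+2)$, begin with three generic $w_1,w_2,w_3\in\langle x_1,x_n\rangle$. The space $U$ contains $x_i(w_a-w_b)/(\ell_a\ell_b)$. It also contains
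\[
\frac{(\ell_1-\ell_2)(\ell_2-\ell_3)(\ell_3-\ell_1)}{\ell_1\ell_2\ell_3},
\]
which is a linear combination of the quotients $\ell_a/\ell_b$. Scale the $w_j$ to $0$. The limit is spanned by the $3n$ monomials $1$, $x_i$, $x_1x_i$, $x_nx_i$ and a cubic in $x_1,x_n$ that involves $x_1^3$. Scaling $x_n$ to $0$ turns the cubic into $x_1^3$. Finish with $k-\alpha-1$ steps along $z_n$ and $\alpha-2$ steps along $z_1$.
\end{proof}

\subsection{Splitting}
Let $H=\{z_n=0\}$. For a linear system $\cL$, let $\cL_0\subset P_{n-1,d}$ be its restriction to $H$, and let $\cL_1\subset\cL$ be the kernel of the restriction. The number $h_u(\cL_0)$ is computed in $n-1$ variables, where a tangent space imposes at most $m-k$ conditions.

\begin{lemma}\label{lem:split}
For $n\ge2$ and all $u,t\ge0$,
\[
h_{u+t}(\cL)\le h_u(\cL_0)+\max\{0,\ h_t(\cL_1)-uk\}.
\]
The same inequality holds with $c$ in place of $h$ and $1$ in place of $k$.
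\end{lemma}

\begin{proof}
Replacing $\cL$ by $\cL^{(t)}$, we may assume $t=0$. Taking lowest terms in $z_n$, we may also assume $\cL=\cL_0\oplus\cL_1$. This leaves $\cL_0$ and $\dim\cL_1$ unchanged.

Let $g_0+g_1\in\cL^{(u)}$ with $g_i\in\cL_i$. The subspaces $x_nA_{f_i}\subset T_{f_i}$ annihilate $g_0$, so they annihilate $g_1$. The multiples of $z_n$ form the dual of $x_nS^{d-1}V$. Hence, by Lemma \ref{lem:dict}(b), $g_1$ lies in a space of dimension $\max\{0,\dim\cL_1-uk\}$. The members with $g_1=0$ form a space of dimension $h_u(\cL_0)$.

For critical points, use the functionals $g\mapsto\partial_ng(w)$ instead of $x_nA_f$.
\end{proof}

\section{Ternary forms}\label{sec:ternary}

In this section $n=2$. Row $i$ of a set of monomials consists of its members $z_1^jz_2^i$, and $\lambda_i$ is its length. The nonempty rows of a stable set have strictly decreasing lengths.

\begin{lemma}\label{lem:plane}
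If $D$ is stable, then $h_1(P_D)\le\max\{0,\ |D|-2k-1,\ \lambda_0-k-1\}$.
\end{lemma}

\begin{proof}
Let $B_k$ be the set of monomials with both exponents at most $k$. We claim that $c_k(P_E)=1$ for every down-set $E\subset B_k$ of size $2k+1$. This is clear for $k=0$.

For $k\ge1$, we may assume by symmetry that the length of row $0$ of $E$ is at least the number of rows. Row $1$ is nonempty because $|E|>k+1$. Impose a critical point at $(t,0)$ and let $t\to\infty$. This removes the last monomial from rows $0$ and $1$. A translation limit in $z_2$ then sorts the rows by length, giving a down-set $E'$ of size $2k-1$.

All rows of $E'$ have length at most $k$, since row $2$ of $E$ has length at most $(2k+1)/3$. Also, $E'$ has at most $k$ rows. Indeed, if $E$ has $k+1$ rows, then it consists only of powers of $z_1$ and of $z_2$, and row $1$ disappears. So $E'\subset B_{k-1}$, and the claim follows by induction.

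Every down-set in $B_k$ contains, or is contained in, such an $E$. By Lemma \ref{lem:dict}(a), $T_f$ therefore imposes at least $\min\{2k+1,|D\cap B_k|\}$ conditions on $P_D$. If $|D\cap B_k|\le2k$, then $\lambda_1<k$, and so $D\setminus B_k$ lies in row $0$. The bound follows.
\end{proof}

\begin{proposition}\label{prop:window}
Let $k\ge3$ and $P_{2,a-1}\subset\cL\subset P_{2,a+1}$. Let $v\ge0$, and suppose that $\alpha_i<\beta_i\le a-2i+2$ for $1\le i\le v$. Then generic copies of the sets $Z(\alpha_i,\beta_i)$ impose independent conditions on $\cL$. The resulting system $\cM$ satisfies
\[
h_s(\cM)=\max\{0,\dim\cM-s(2k+1)\}\qquad\text{for all }s.
\]
\end{proposition}

\begin{proof}
Pass to a stable limit $P_D$ and take $a$ as large as possible, so that $D$ has exactly $a$ rows. The numbers $\delta_i=\lambda_i+i$, for $0\le i\le a$, are nonincreasing and lie in $\{a,a+1,a+2\}$.

Let $\alpha<\beta\le a$, and impose $Z(\alpha,\beta)$ with the two variables exchanged. These are $\alpha+\beta$ independent conditions. After a translation limit in $z_1$, row $i$ has been shortened by $\epsilon_i$. Here $\epsilon_i=2$ for $i<\alpha$, $\epsilon_i=1$ for $\alpha\le i<\beta$, and $\epsilon_i=0$ otherwise. Both $\delta$ and $\epsilon$ are nonincreasing and vary by at most $2$, so $\delta-\epsilon$ varies by at most $2$. The new system thus satisfies the hypothesis on $\cL$, with $\min_i(\delta_i-\epsilon_i)\ge a-2$ in place of $a$.

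In this way we remove the $v$ given sets. By Lemma \ref{lem:collide}, we can then remove tangent spaces one at a time as long as $a>k$. It remains to treat $v=0$ and $a\le k$. If $P_D\subset P_{2,k}$, then Lemma \ref{lem:plane} shows that $T_f$ imposes the maximal number of conditions on every subsystem of $P_D$, and we are done.

Otherwise $a=k$ and $\lambda_0=k+2$. Then $|D_1|\ge\binom k2\ge k$, so $h_1(P_D)=|D|-2k-1$ by Lemma \ref{lem:plane}. The system $P_D^{(1)}$ meets $\kk[z_1]$ in dimension one, by Lemma \ref{lem:est}(a) for $n=1$. Take highest terms in $z_2$, followed by a translation limit in $z_1$. The result lies in $\langle1\rangle+P_{D_1}$. A translation limit in $z_2$ moves this space into $\langle1,z_2,\dots,z_2^{k-1}\rangle+z_2^{-1}P_{D_1}\subset P_{2,k}$, which is the previous case.
\end{proof}

\section{Thick linear systems}\label{sec:thick}

Let $n\ge2$, and write $\nu(e)=N_{n-1}(e)$. Note that $\nu(b+1)\le n\nu(b)$. In this section and in Proposition \ref{prop:bounded}, we treat tangent spaces and critical points together. For critical points, $h_s$ stands for $c_s$, and $(m,k)$ stands for $(n,1)$.

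\begin{definition}
A linear system $\cL\subset P_{n,e}$ is \emph{$C$-thick} (in degree $e$) if $\dim\cL>C\nu(e)$. The \emph{loss} of $\cL$ is the least $q\ge0$ such that $h_s(\cL)\le\max\{q,\dim\cL-sm\}$ for all $s$.
\end{definition}

If $t$ is the largest index with $h_t(\cL)=\dim\cL-tm$, then $\loss\cL=h_{t+1}(\cL)$. The loss does not decrease under limits. It is at most $\nu(e)$ by Lemma \ref{lem:est}(b).

We will use Macaulay's theorem \cite[Theorem 4.2.10]{BH} in the following form. Let $\varphi$ be the Hilbert function of a graded quotient of $\kk[z_0,\dots,z_n]$, and let $b\ge C$. If $\varphi(b)\le\sum_{i=0}^{C-1}\nu(b-i)$, then the same inequality holds for all larger $b$.

\begin{lemma}\label{lem:dichotomy}
Let $C$ be a positive integer, and let $\cL=P_D$ be stable and $C$-thick in degree $e$. Suppose that $h_t(\cL)=\dim\cL-tm$. Let $b$ and $r$ be integers with $2C\le b\le e$ and $1\le r\le2^{1-n}C\nu(b)$. Then either $\cL^{(t)}$ has a limit in $P_{n,b}$, or there is a subsystem $\cM\subset\cL$ of codimension $r$ with
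\begin{equation}\label{eq:dichotomy}
r\le h_t(\cL)+m+n\loss\cM .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(b)$ count the monomials of $D$ of degree at most $b$. This is the Hilbert function of $\kk[z_0,\dots,z_n]$ modulo the monomials in $z_1,\dots,z_n$ that are not in $D$. Since $\varphi(e)>C\nu(e)$, Macaulay's theorem gives
\[
\varphi(b)>\sum_{i=0}^{C-1}\nu(b-i)\ge2^{1-n}C\nu(b)\ge r .
\]
Form $\cM$ by omitting from $D$ the monomial $1$ and $r-1$ other monomials of degree at most $b$.

If $h_t(\cM)=0$, then no nonzero member of $\cL^{(t)}$ vanishes to order greater than $b$ at the origin. The lowest terms of $\cL^{(t)}$ then give a limit in $P_{n,b}$.

Suppose instead that $h_t(\cM)>0$, and let $t_0$ be the largest index with $h_{t_0}(\cM)=\dim\cM-t_0m$. The system $\cM$ contains no nonzero constant. So each tangent space or critical point either kills a given subsystem or lowers its dimension by at least $m/n$; see Lemma \ref{lem:est}(a). As $h_{t_0+1}(\cM)=\loss\cM$, we get $(t-t_0-1)m\le n\loss\cM$. Hence
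\[
\dim\cL-h_t(\cL)=tm\le\dim\cM+m+n\loss\cM,
\]
which is \eqref{eq:dichotomy}.
\end{proof}

\begin{proposition}\label{prop:loss}
There are constants $C'$ and $q_0$, depending only on $n$, such that every $C'$-thick system has loss at most $\max\{m,q_0\}$.
\end{proposition}

\begin{proof}
Put $K=2n+3$, $C=2^{n-1}nK$, $C'=C+2K$ and $q_0=\nu(2C)$.

Suppose that $\cL$ is stable and $C$-thick in degree $e$, with loss $q>\max\{m,q_0\}$. Let $t$ be the largest index with $h_t(\cL)=\dim\cL-tm$. Then $h_{t+1}(\cL)=q$ and $h_t(\cL)<q+m$. Let $b$ be maximal with $\nu(b)<q$. Then $2C\le b<e$ and $Kq\le Kn\nu(b)=2^{1-n}C\nu(b)$.

The system $\cL^{(t)}$ has no limit in $P_{n,b}$. Otherwise Lemma \ref{lem:est}(b) would give $q\le\max\{\nu(b),h_t(\cL)-m\}$. So Lemma \ref{lem:dichotomy} provides a subsystem $\cM$ of codimension $Kq$ with $Kq\le3q+n\loss\cM$. That is,
\[
\loss\cM\ge2q .
\]

Now start from a $C'$-thick system with loss greater than $\max\{m,q_0\}$. Repeat this construction, passing to a stable limit before each step. The losses at least double each time, and they are all at most $\nu(e)$. So the total drop in dimension never exceeds $2K\nu(e)$, and every system obtained is $C$-thick. The construction therefore continues forever, which is impossible because the losses are bounded.
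\end{proof}

\section{Proof of Theorem \ref{thm:proj}}\label{sec:proof1}

We first allow the constant to depend on $k$. Put $\eta=0$ for tangent spaces and $\eta=1$ for critical points.

\begin{proposition}\label{prop:bounded}
Consider either critical points, or tangent spaces with $k\ge2$ factors. There is a constant $C$, depending only on $n$ and $k$, such that every $C$-thick system satisfies $h_s(\cL)\le\max\{\eta,\dim\cL-sm\}$ for all $s$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, the inequality holds for every system by Lemma \ref{lem:est}(a). Let $n\ge2$, and assume that $\cL=P_D$ is stable and $C$-thick in degree $e$. Below, ``bounded'' and ``large'' refer only to $n$ and $k$.

Each power of $z_n$ occurs in at most $|D_0|\le\nu(e)$ monomials of $D$. Hence $z_n^C\in D$, and so $P_{n,C}\subset\cL$. For the same reason,
\begin{equation}\label{eq:D0}
|D_0|\ge\frac{|D|}{e+1}>\frac{C}{n-1}N_{n-2}(e).
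\end{equation}

The layers $R_0$ of $M(1,2)$ and $M(2,3)$ have the coprime sizes $n$ and $2n-1$. If $k=2$, then only the first is available, but $n$ is coprime to $m-k=2n-1$. For critical points, $m-k=n-1$, and three points degenerate to $M(2,4)\setminus\{1\}$, whose bottom layer has size $2n-1$. In every case, we can therefore degenerate a bounded number $v$ of the tangent spaces or critical points to such sets, so that the total size $\tau$ of the bottom layers satisfies
\[
|D_0|-\tau=u(m-k)+\eta
\]
for some integer $u$. Translate these sets to distinct points of $H$. They involve jets of bounded order at a bounded number of points, so they impose independent conditions on $P_{n,C}$ for large $C$.

Let $\cM\subset\cL$ be the resulting system. The conditions respect the grading by $z_n$, so
\[
\dim\cM=\dim\cL-vm,\qquad\dim\cM_0=u(m-k)+\eta .
\]
Take $C$ large. By \eqref{eq:D0}, the induction hypothesis applies to $\cM_0$ and gives $h_u(\cM_0)\le\eta$. Also by \eqref{eq:D0}, we have $uk\ge\max\{m,q_0\}$. Since $\dim\cM_1\ge\dim\cL-\nu(e)-vm$, Proposition \ref{prop:loss} gives $\loss\cM_1\le uk$. Hence, for $s=v+u+t$ with $t\ge0$, Lemma \ref{lem:split} yields
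\[
h_s(\cL)\le\eta+\max\{0,\dim\cM_1-tm-uk\}=\max\{\eta,\dim\cL-sm\}.
\]
Finally, $m\le2(m-k)$, so $(v+u)m\le vm+2\nu(e)<\dim\cL$. The conditions are thus independent for $s=v+u$, and therefore also for smaller $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The hypothesis says that $\cL=W^*$ is $C_n$-thick in some degree $e\le d$. By Lemma \ref{lem:terracini}, we must show that $\loss\cL=0$. For $n=1$ this is Lemma \ref{lem:est}(a), so let $n\ge2$.

Let $C_0$ be an integer constant for critical points in Proposition \ref{prop:bounded}, and put $C=2^{n-1}n^2(n+4)C_0$. That proposition covers any finite set of values of $k$. We may therefore assume that
\[
k>\max\{q_0,\ C_0\nu(2C)\},
\]
and that $\cL$ is stable and $(C+C')$-thick.

Let $t$ be the largest index with $h_t(\cL)=\dim\cL-tm$, and put $x=h_t(\cL)$. Proposition \ref{prop:loss} gives $x<2m$. If $x\le k+1$, then $h_{t+1}(\cL)=0$ by Lemma \ref{lem:est}(a). Otherwise, let $b$ be maximal with $C_0\nu(b)<x$. Then $b\ge2C$ and $m\le nx\le n^2C_0\nu(b)$.

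We claim that $\cL^{(t)}$ has a $C_0$-thick limit. If $b\ge e$, then $\cL^{(t)}$ is itself $C_0$-thick. If $b<e$, apply Lemma \ref{lem:dichotomy} with $r=(n+4)m\le2^{1-n}C\nu(b)$. Every subsystem $\cM$ of codimension $r$ is $C'$-thick, so $\loss\cM\le m$. The right side of \eqref{eq:dichotomy} is then less than $(n+3)m$, and \eqref{eq:dichotomy} fails. Hence $\cL^{(t)}$ has a limit in $P_{n,b}$, which proves the claim.

Take this limit to be stable, say $P_E$. Lemma \ref{lem:dict}(a) and the choice of $C_0$ give
\[
h_{t+1}(\cL)\le h_1(P_E)=c_k(P_E)-1\le\max\{0,x-m\}.
\]
Since $h_{t+1}(\cL)>x-m$ by the choice of $t$, we conclude that $\loss\cL=h_{t+1}(\cL)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:quat}}\label{sec:proof2}

The case $n=1$ follows from Lemma \ref{lem:est}(a), and the case $n=2$ from Proposition \ref{prop:window}. From now on, $n=3$, $k\ge3$ and $m=3k+1$.

\subsection{An explicit bound on the loss}

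\begin{lemma}\label{lem:space}
Let $\cL\subset P_{3,e}$ have codimension at most $4k$. Then $\loss\cL\le q$ for every integer
\begin{equation}\label{eq:q}
q\ge\max\{2k,\ e+k-1,\ k(k-6)/4\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $e$, and assume that $\cL=P_D$ is stable.

\emph{Case 1: $|D_0|\le q+2k+1$.} It suffices to show that $h_1(P_E)\le\max\{q,|E|-m\}$ for every stable $E\subset D$. If $h_1(P_{E_0})=|E_0|-2k-1$, then this follows from Lemma \ref{lem:split}. Otherwise, Lemma \ref{lem:plane} gives $|E_0|\le\max\{2k,e+k\}\le q+1$, and Lemma \ref{lem:est}(b) applies.

\emph{Case 2: $|D_0|>q+2k+1$.} Write $|D_0|=u(2k+1)+w$ with $0\le w\le2k$. Then $u\ge2$ and $e\ge4$.

We first show that $z_2^{e-2}\in D$. If not, then $D$ misses all $6e-2$ monomials in $P_{3,e}$ of degree at least $e-2$ in $z_2,z_3$. Six of them are free of $z_3$. Thus $e\le(2k+1)/3$, and
\[
|D_0|\le N_2(e)-6\le\frac{2k^2+11k-40}{9}\le\frac{k(k+2)}4+1\le q+2k+1 .
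\]
The third inequality is equivalent to $k^2-26k+196\ge0$. This contradicts the assumption of Case 2.

Hence $P_{2,e-2}\subset P_{D_0}\subset P_{2,e}$, and Proposition \ref{prop:window} applies to $P_{D_0}$. Moreover,
\[
|D_1|\ge\tfrac e3N_2(e)-4k\ge\tfrac83uk-4k\ge(u-1)k .
\]
So Lemma \ref{lem:split} gives $h_s(\cL)=|D|-sm$ for $s<u$.

The system $P_{D_1}$ has a limit in $P_{3,e-1}$ of codimension at most $4k$, so its loss is at most $q$ by induction. For $s\ge u$, Lemma \ref{lem:split} now gives
\[
h_s(\cL)\le w+\max\{0,\ q-uk,\ |D_1|-(s-u)m-uk\}\le\max\{q,|D|-sm\},
\]
because $w\le2k\le\min\{q,uk\}$.
\end{proof}

\subsection{The reduction}
Put $N=N_3(d)$, and write
\[
N_2(d)=u(2k+1)+\rho,\qquad0\le\rho\le2k .
\]
It suffices to treat $s=\lfloor N/m\rfloor$ and $s=\lceil N/m\rceil$. The pairs with $3\le k\le d$ and $u\le2$ are those in Table \ref{tab:small}.

\begin{table}[ht]
\centering
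\caption{The cases with $u\le2$}\label{tab:small}
\begin{tabular}{c|ccccccccccc}
$d$&3&4&5&4&5&6&6&7&7&8&9\\
$k$&3&4&5&3&4&5&6&6&7&8&9\\
\hline
$u$&1&1&1&2&2&2&2&2&2&2&2\\
$\rho$&3&6&10&1&3&6&2&10&6&11&17
\end{tabular}
\end{table}

In all cases $N/m\ge u+1$. This is immediate for the three cases with $u=1$. Otherwise $d\ge4$, and $N/m\ge\frac29(d+3)u\ge u+1$.

The bottom layers of the sets $M(\alpha,\beta)$ have the sizes $3,5,6,\dots,2k$, each occurring once. Choose $v\le2$ of these sets, of total bottom size $\tau$, and an integer $u'$ in one of two ways:
\begin{enumerate}[(i)]
\item $v\le1$ and $u'=u$;
\item if $u\ge3$, take $v=2$, $u'=u-1$, and bottom sizes $(2k-1,3)$, $(2k,3)$ or $(2k,5)$.
\end{enumerate}
Move the sets by generic affine transformations of $z_1,z_2$, and let $\cM\subset P_{3,d}$ be the system that they define.

The sets impose independent conditions. This needs proof only in (ii), where $d\ge5$, and it can be checked layer by layer. Proposition \ref{prop:window} covers layer $0$ with $a=d+1$, and layer $1$ with $a=d$. In both of these layers the second set has $\beta\le3$. Layer $2$ consists of a point and at most one double point, in degree $d-2\ge3$. The higher layers involve only one of the sets.

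Put $\delta=N_2(d)-\tau-u'(2k+1)$. Proposition \ref{prop:window} also gives $h_{u'}(\cM_0)=\max\{0,\delta\}$. The system $\cM_1$ has a limit in $P_{3,d-1}$ of codimension $vm-\tau\le4k$. We prove below that
\begin{equation}\label{eq:lossM}
\loss\cM_1\le u'k
\end{equation}
for the choices that we use. Granting this, and noting that $s\ge u+1\ge u'+v$, Lemmas \ref{lem:collide} and \ref{lem:split} give
\begin{equation}\label{eq:final}
h_s(P_{3,d})\le\max\{0,\delta\}+\max\{0,N-sm-\delta\}.
\end{equation}

\subsection{The results}

\begin{proof}[Proof of Theorem \ref{thm:quat}]
If $\rho\notin\{1,2,4\}$, use (i) with $\tau=\rho$. If $\rho\in\{1,2,4\}$ and $u\ge3$, use (ii) with $\tau=\rho+2k+1$. In both cases $\delta=0$, and \eqref{eq:final} is the inequality required by Lemma \ref{lem:terracini}.

By Table \ref{tab:small}, only $(d,k)=(4,3)$ and $(6,6)$ remain. For $s=\lfloor N/m\rfloor$ we have $N-sm=5$ and $8$, respectively, and we use (i) with $\tau=0$. For $s=\lceil N/m\rceil$ we have $N-sm=-5$ and $-11$, and we use (i) with $\tau=3$. Each time, $\delta$ lies between $0$ and $N-sm$, so \eqref{eq:final} again suffices. It remains to prove \eqref{eq:lossM}.

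\emph{Case 1: $u\ge2$.} We check \eqref{eq:q} for $q=u'k$ and $e=d-1$. Clearly $u'\ge2$. Since $u'+2\ge u+1>N_2(k)/(2k+1)>(k+2)/4$, we have $q>k(k-6)/4$.

Put $j=u'-1\ge1$. If $q<d+k-2$, then $d\ge jk+3$, and so
\begin{align*}
2N_2(d)-2(j+3)(2k+1)&\ge j^2k^2+(5k-2)j-12k+14\\
&\ge(k-3)(k-4)\ge0 .
\end{align*}
This gives $u\ge j+3=u'+2$, which is false. So Lemma \ref{lem:space} yields \eqref{eq:lossM}.

\emph{Case 2: $u=1$.} Here $k=d$ is $3$, $4$ or $5$, and $\dim\cM_1$ is $3$, $13$ or $29$, respectively. There is nothing to prove for $d=3$. For stable $E$ with $P_E\subset P_{3,d-1}$, Lemmas \ref{lem:split} and \ref{lem:plane} give
\begin{equation}\label{eq:small}
h_1(P_E)\le\max\{0,|E_0|-2k-1\}+\max\{0,|E_1|-k\}.
\end{equation}

Let $|E|=13$. If $|E_0|\le k+1$, then $h_1(P_E)\le k$ by Lemma \ref{lem:est}(b). Otherwise $|E_1|\le11-k$. Then \eqref{eq:small} gives $h_1(P_E)\le1+3$ for $d=4$, and $h_1(P_E)\le2+1$ for $d=5$. So $h_1(P_E)\le k$ in every case, which settles $d=4$.

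Finally, let $d=5$ and $|E|=29$, so that $E$ misses six monomials of $P_{3,4}$. If one of them is free of $z_3$, then $E$ misses the four monomials $z_2^{4-i}z_3^i$ with $i\ge1$. Hence $13\le|E_0|\le15$, and \eqref{eq:small} gives $h_1(P_E)=13$. The preceding paragraph then gives $h_2(P_E)\le5$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Theorem \ref{thm:quat} covers $k\ge3$, and the partitions $(d)$ and $(d-1,1)$ are covered by \cite{AH,AV}. There remain the other partitions with $k=2$, for which $d\ge4$. By Lemma \ref{lem:collide}, $T_f$ then degenerates to $x_0^{d-2}\langle x_0,x_1\rangle V$, and hence to all its images under $\mathrm{GL}(V)$. These are the generic tangent spaces for the partition $(d-1,1)$. That partition has no defective secant varieties when $d\ge4$, by \cite{AV}, so the result follows by semicontinuity.
\end{proof}

\end{document}
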